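\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Uniform factorization of monomial extensions of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $R\subset S$ be regular local rings of dimension $n$ with the same quotient field $K$. Assume that $S$ dominates $R$, and let $V$ be a valuation ring of $K$ dominating $S$. If $P$ is a prime of $R$ such that $R/P$ is regular, and $f\in P$ has least value, then the localization of $R[\frac Pf]$ at the center of $V$ is the monoidal transform of $R$ along $V$ with center $P$. Abhyankar's local factorization conjecture (page 237 of \cite{Ab}) asks for a diagram
\begin{equation}\label{eq1}
\begin{array}{lllll}
&&T&\subset& V\\
&\nearrow&&\nwarrow&\\
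R&&\rightarrow&&S
\end{array}
\end{equation}
in which both slanted arrows are sequences of monoidal transforms along $V$. One can take $T=S$ when $n=2$ \cite{Ab1}, but not always when $n\ge 3$ \cite{Sa}, \cite{Sh}.

For rings essentially of finite type over a field of characteristic zero, Cutkosky's local monomialization theorem \cite{C2} reduces the conjecture to extensions of the form
\begin{equation}\label{eq2}
x_i=\prod_{j=1}^n y_j^{a_{ij}},\qquad 1\le i\le n.
\end{equation}
Here the $x_i$ and $y_j$ are regular parameters of $R$ and $S$, and $A=(a_{ij})$ is a matrix of nonnegative integers with determinant $\pm1$. One can assume moreover that the values of the $y_j$ are rationally independent real numbers. This case was settled by Christensen \cite{Ch} for $n=3$, and for all $n$ by Karu \cite{K} and by Cutkosky and Srinivasan \cite{CS}. Theorem 2.1 of \cite{CS} gives a sequence of column additions on $A$, dictated by the valuation, after which $A$ can be reduced by row subtractions.

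Those algorithms terminate because of the hypothesis on the values. They contain steps in which one value is subtracted from another until it becomes the smaller of the two, so their length is unbounded as $V$ varies. Other valuations are handled by separate reductions, which use advance knowledge of the valuation (see \cite{C2}, and W{\l}odarczyk's argument in \cite{K}).

In the introduction of \cite{K}, Karu proposes a version of the problem in which there is no such knowledge. Two nonsingular $n$-dimensional cones are given. At each turn the first player makes a smooth star subdivision of one of them, and the second player chooses which piece to keep. The first player wins when the two cones are equal or have disjoint interiors. Karu notes that his proof does not extend to this game. He also notes that a position which the first player cannot win would disprove Oda's strong factorization conjecture \cite{O}.

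Oda's conjecture says that two nonsingular fans with the same support have a common refinement by smooth star subdivisions. Da Silva and Karu \cite{DK} proposed an algorithm for it, and Adiprasito and Pak \cite{AP} proved the version in which weighted subdivisions are allowed. Tschinkel and Zhang \cite{TZ} have recently proved the conjecture for $n=3$, which settles the game in that dimension. As far as we know, the game has remained open for $n\ge4$.

We show in this paper that the first player wins in every dimension (Theorem \ref{TheoremGame}). This follows from a stronger statement, Theorem \ref{TheoremMain} of Section 2. For each matrix $A$ there is one finite binary tree of column additions, all of whose leaves can be reduced by row subtractions. No valuation is used to build the tree, and a valuation only selects a branch. Compactness of the space of valuations does not produce such a tree, since the sequences found for different valuations may begin with different centers. We also obtain a single infinite tree which serves all $n\times n$ matrices (Theorem \ref{TheoremUniversal}).

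In Section 3 we return to local rings. Theorem \ref{TheoremRings} constructs the diagram (\ref{eq1}) for every extension of the form (\ref{eq2}), with no hypothesis on the characteristic or on $V$. Its length is bounded in terms of $A$, and each center over $S$ is determined by the transforms already performed.

We do not prove Oda's conjecture for $n\ge4$. Remark \ref{RemarkOda} states what is missing.

Our proof uses the invariant of \cite{Ch}, \cite{K} and \cite{CS}, the largest coordinate of a fixed vector, and Lemma \ref{LemmaProject} is essentially their projection argument. An adversary can prevent this invariant from dropping. The plan of then making the extremal cones agree, and continuing by induction on the others, is that of \cite{TZ} in dimension three. The new steps are Lemma \ref{LemmaCut}, an analogue for a single cone of any dimension of Proposition 12 of \cite{TZ}, and Lemmas \ref{LemmaOne} and \ref{LemmaTwo}, which dispose of the extremal cones by induction on the dimension. Section 2 is self-contained.

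\section{Uniform matrix factorization}

Let $A$ be an $n\times n$ matrix of nonnegative integers with $\det A=\pm1$. As in \cite{CS}, $C_{ij}$ is the operation which adds column $j$ to column $i$, and the subtraction of one row from another is {\bf permissible} if no entry becomes negative. We call $A$ {\bf reducible} if some sequence of permissible row subtractions turns it into a permutation matrix.

A {\bf tree of column additions} for $A$ is a rooted tree of matrices with root $A$, in which each node that is not a leaf carries a pair of indices $i\ne j$ and has two children. The children are obtained from the node by $C_{ij}$ and by $C_{ji}$.

The main result of this section is the following.

\begin{Theorem}\label{TheoremMain}
Every $n\times n$ matrix of nonnegative integers with determinant $\pm1$ has a finite tree of column additions whose leaves are all reducible.
\end{Theorem}

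Given a vector of rationally independent values, exactly one of $C_{ij}$ and $C_{ji}$ is permissible in the sense of \cite{CS}. Such a vector therefore selects a branch of the tree, and we recover Theorem 2.1 of \cite{CS}.

We will work with the cones spanned by the columns. Let $N$ be a lattice of rank $n$ and let $M$ be its dual. By a {\bf cone} we mean a cone $\tau=\langle v_1,\ldots,v_n\rangle$ in $N\otimes{\bf R}$ spanned by a basis of $N$. The $v_i$ are its {\bf generators}, and the elements $x_1,\ldots,x_n$ of the dual basis are its {\bf coordinates}. A face of $\tau$ is regarded as a cone in the lattice spanned by its own generators.

\begin{Definition}
For $i\ne j$, the {\bf bisection} of $\tau$ at $(i,j)$ divides $\tau$ into the two {\bf halves} $\tau\cap\{x_i\ge x_j\}$ and $\tau\cap\{x_j\ge x_i\}$. A {\bf descendant} of $\tau$ is a cone obtained from $\tau$ by passing to a half finitely many times, possibly zero. A {\bf dissection} of $\tau$ is a set of cones obtained from $\{\tau\}$ by finitely many replacements of one member by its two halves.
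\end{Definition}

In the half $x_i\ge x_j$, the coordinate $x_i$ is replaced by $x_i-x_j$ and the generator $v_j$ is replaced by $v_i+v_j$. The other coordinates and generators do not change. Every descendant of $\tau$ belongs to some dissection of $\tau$. If we dissect each member of a dissection of $\tau$, we again obtain a dissection of $\tau$.

\begin{Theorem}\label{TheoremCones}
If $\tau\subset\sigma$ are cones, then $\tau$ has a dissection whose members are all descendants of $\sigma$.
\end{Theorem}

\begin{Remark}\label{RemarkMatrix}
Theorems \ref{TheoremMain} and \ref{TheoremCones} are equivalent. To cones $\tau\subset\sigma$ attach the matrix whose $(i,j)$ entry is the value of the $i$-th coordinate of $\sigma$ on the $j$-th generator of $\tau$. Every $A$ arises in this way. The two halves of $\tau$ at $(i,j)$ correspond to $C_{ij}$ and $C_{ji}$. Passing to a half of $\sigma$ which contains $\tau$ corresponds to a permissible row subtraction. So the matrix is reducible exactly when $\tau$ is a descendant of $\sigma$.
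\end{Remark}

We first show how to cut a cone along a hyperplane while keeping a bound on its coordinates.

\begin{Lemma}\label{LemmaCut}
Let $w:M\rightarrow{\bf Z}$ be a homomorphism and let $\beta$ be a positive integer. Suppose that $|w(x)|<\beta$ for every coordinate $x$ of a cone $\sigma$, and that $\ell\in M$ satisfies $|w(\ell)|\le\beta$. Then $\sigma$ has a dissection such that
\begin{enumerate}
\item $\ell$ does not change sign on any member, and
\item every coordinate $x$ of a member satisfies $|w(x)|<\beta$ or $x=\pm\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $v_k$ and $x_k$ be the generators and coordinates of $\sigma$. Put $\ell_k=\ell(v_k)$ and $b_k=w(x_k)$, so that $w(\ell)=\sum b_k\ell_k$. We may assume that $\ell$ changes sign on $\sigma$. Write $\max\ell_k=p>0$ and $\min\ell_k=-q<0$. Call $v_k$ extreme if $\ell_k$ is $p$ or $-q$, and let $c$ be the number of extreme generators. Among the pairs $(i,j)$ with $\ell_i=p$ and $\ell_j=-q$, choose one for which $\delta=|b_i-b_j|$ is least. We use induction on $(p+q,c,\delta)$ in the lexicographic order.

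Consider a bisection at $(r,s)$, where $\ell_r>0>\ell_s$. The value of $\ell$ on the new generator is strictly between $-q$ and $p$. Hence, in a half on which $\ell$ still changes sign, $(p+q,c)$ has not increased, and it has decreased if the generator replaced was extreme. If $|b_r-b_s|<\beta$, then both halves satisfy the hypothesis of the lemma.

If $\delta<\beta$, we bisect at $(i,j)$. An extreme generator is replaced in each half, and induction applies.

Suppose that $\delta\ge\beta$. Then $b_i$ and $b_j$ are nonzero and have opposite signs. Replacing $w$ by $-w$ if necessary, we assume that $b_i>0>b_j$.

If there is a $k$ with $\ell_k<0<b_k$, we bisect at $(i,k)$. We have $|b_i-b_k|<\beta$, since $b_i$ and $b_k$ are both positive. In one half the extreme generator $v_i$ is replaced. In the other half $v_i$ and $v_j$ are kept, $b_i$ becomes $b_i-b_k$, and $b_j$ is unchanged. Thus $|b_i-b_j|$ drops from $\delta$ to $\delta-b_k>0$. Induction applies to both halves. If there is a $k$ with $b_k<0<\ell_k$, we bisect at $(j,k)$ and argue in the same way.

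In the remaining case $b_k\ell_k\ge0$ for all $k$, and so
$$
\beta\ge w(\ell)\ge p\,b_i+q\,|b_j|\ge\delta\ge\beta .
$$
Hence $p=q=1$, and $b_k\ell_k=0$ for $k\ne i,j$. If $\ell_k\ne0$ for such a $k$, then $v_k$ is extreme and $b_k=0$. Pairing $k$ with $i$ or $j$ would then give a difference smaller than $\beta$, contrary to the choice of $(i,j)$. Therefore $\ell=x_i-x_j$, and the bisection at $(i,j)$ is the required dissection.
\end{proof}

Take $w=0$ and $\beta=1$, and apply the lemma repeatedly. We see that, given finitely many elements of $M$, every cone has a dissection such that none of them changes sign on a member. We call this {\bf cutting along} these elements. When $w=0$, the rule in the proof is the one used by Zeillinger \cite{Ze} for Hironaka's polyhedra game.

We will need once the corresponding fact for fans, which is due to De Concini and Procesi \cite{DP}. The star subdivision of a nonsingular fan at a two-dimensional face $\langle v,v'\rangle$ bisects simultaneously all the cones which contain this face. The result is again a nonsingular fan.

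\begin{Lemma}\label{LemmaFan}
Let $\Sigma$ be a nonsingular fan and let $\ell\in M$. Finitely many star subdivisions at two-dimensional faces turn $\Sigma$ into a fan such that $\ell$ does not change sign on any of its cones.
\end{Lemma}

\begin{proof}
Define the gap of a face $\langle v,v'\rangle$ with $\ell(v)>0>\ell(v')$ to be $\ell(v)-\ell(v')$. Subdivide at a face of largest gap, and put $u=v+v'$. The new two-dimensional faces have the form $\langle u,v''\rangle$. If $\ell(u)>0>\ell(v'')$, then the old face $\langle v,v''\rangle$ had a larger gap than $\langle u,v''\rangle$. If $\ell(u)<0<\ell(v'')$, the same is true of $\langle v'',v'\rangle$. So the number of faces attaining the old largest gap drops, and no larger gap appears.
\end{proof}

\begin{Lemma}\label{LemmaCover}
Assume Theorem \ref{TheoremCones} for lattices of rank $d$. Let $F,F_1,\ldots,F_r$ be cones in such a lattice, with $F\subset F_1\cup\cdots\cup F_r$. Then $F$ has a dissection in which every member is a descendant of some $F_k$.
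\end{Lemma}

\begin{proof}
Cut $F$ along all the coordinates of all the $F_k$. Each member meets the interior of some $F_k$. The coordinates of this $F_k$ are then nonnegative on the member, which is therefore contained in $F_k$. Now apply Theorem \ref{TheoremCones} to each member.
\end{proof}

In Lemmas \ref{LemmaProject}, \ref{LemmaOne} and \ref{LemmaTwo} we assume that $n\ge2$ and that Theorem \ref{TheoremCones} holds for lattices of rank less than $n$.

\begin{Lemma}\label{LemmaProject}
Let $\tau\subset\sigma$ be cones. Suppose that $\sigma$ has a generator $e$ on which every coordinate of $\tau$ takes the value $0$, $1$ or $-1$. Then $\tau$ has a dissection into descendants of $\sigma$. In particular, this holds if $\tau$ and $\sigma$ have a common generator.
\end{Lemma}

\begin{proof}
If $x_i(e)=x_j(e)\ne0$ for two coordinates of $\tau$, bisect at $(i,j)$. In both halves, fewer coordinates are nonzero on $e$. We may thus assume that each of the values $1$ and $-1$ occurs at most once. Since $\sigma$ contains no line, $-e$ is not a generator of $\tau$. So, for a suitable numbering of the generators of $\tau$,
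\begin{equation}\label{eq3}
e=v_1\quad\text{or}\quad e=v_1-v_2 .
\end{equation}
Let $\pi:N\rightarrow N/{\bf Z}e$ be the projection. Then $\pi(\tau)=\langle\pi(v_2),\ldots,\pi(v_n)\rangle$ and $\pi(\sigma)$ are cones in a lattice of rank $n-1$, and $\pi(\tau)\subset\pi(\sigma)$.

For every bisection of $\pi(\tau)$, at $(j,k)$ with $2\le j<k$ say, there is a dissection of $\tau$ whose members have the form (\ref{eq3}) and project onto halves of this bisection. If $e=v_1$ or $j\ge3$, bisect $\tau$ at $(j,k)$. If $e=v_1-v_2$ and $j=2$, bisect $\tau$ at $(1,k)$, and then bisect the half containing $v_k$ at $(2,k)$. Omitting the generators which are not involved, the three resulting cones are
$$
\langle v_1,\,v_2,\,v_1+v_k\rangle,\qquad
\langle v_1+v_k,\,v_2+v_k,\,v_2\rangle,\qquad
\langle v_1+v_k,\,v_2+v_k,\,v_k\rangle .
$$
In each of them $e$ is the difference of the first two generators, and each projects onto a half.

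By Theorem \ref{TheoremCones} in rank $n-1$, we may therefore assume that $\tau$ has the form (\ref{eq3}) and that $\pi(\tau)$ is a descendant of $\pi(\sigma)$. The bisections leading from $\pi(\sigma)$ to $\pi(\tau)$ lift to bisections of $\sigma$ which do not involve $e$. They lead to a descendant
$$
\sigma'=\sigma\cap\pi^{-1}(\pi(\tau))=\langle e,u_2,\ldots,u_n\rangle
$$
of $\sigma$, where $\pi(u_j)=\pi(v_j)$. Since $\tau\subset\sigma'$, we have $v_j=u_j+a_je$ for $j\ge2$, with integers $a_j\ge0$. Replacing $u_j$ by $u_j+e$ is a passage to a half, so $\langle e,v_2,\ldots,v_n\rangle$ is a descendant of $\sigma$. This cone is $\tau$ if $e=v_1$, and it has $\tau$ as a half if $e=v_1-v_2$.
\end{proof}

Now fix a primitive vector $e\in N$, and call $w(x)=x(e)$ the {\bf weight} of $x\in M$.

\begin{Definition}
Let $\tau$ be a cone with coordinates $x_1,\ldots,x_n$, and put $\beta(\tau)=\max_i|w(x_i)|$. The coordinates attaining this maximum are the {\bf top} coordinates of $\tau$, and $t(\tau)$ is their number. The face on which the top coordinates vanish is denoted by $F(\tau)$.

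A cone $\tau'$ is {\bf lower} than $\tau$ if $(\beta(\tau'),t(\tau'))<(\beta(\tau),t(\tau))$ in the lexicographic order. It is {\bf level} with $\tau$ if it has the same top coordinates as $\tau$.

We say that $\tau$ is {\bf normalized} with respect to a top coordinate $x_1$ if $w(x_1)w(x_j)\le0$ for every coordinate $x_j$ which is not top.
\end{Definition}

If $\beta(\tau)\ge2$, then some coordinate which is not top has nonzero weight, because $e$ is primitive. In particular $F(\tau)\ne0$.

\begin{Remark}\label{RemarkSubtract}
Suppose that $x_i$ is top, that $x_j$ is not top, and that $w(x_i)w(x_j)>0$. Then $0<|w(x_j-x_i)|<\beta(\tau)$, and $w(x_j-x_i)$ and $w(x_j)$ have opposite signs. Bisect $\tau$ at $(i,j)$. The half $x_i\ge x_j$ is lower than $\tau$. The half $\tau'$ given by $x_j\ge x_i$ is level with $\tau$, and $F(\tau')=F(\tau)$. We say that $\tau'$ is obtained by {\bf subtracting} $x_i$ from $x_j$.
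\end{Remark}

\begin{Lemma}\label{LemmaLift}
Let $x_1$ be a top coordinate of a cone $\tau$ with $\beta(\tau)\ge2$, and let $\mathcal F$ be a dissection of $F(\tau)$. Then $\tau$ has a dissection consisting of
\begin{enumerate}
\item cones which are lower than $\tau$, and
\item for each $F'\in\mathcal F$, one cone $\tau'$ with $F(\tau')=F'$ which is level with $\tau$ and normalized with respect to $x_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Subtract $x_1$ from each coordinate which is not top and whose weight has the same sign as $w(x_1)$. By Remark \ref{RemarkSubtract}, this proves the lemma for $\mathcal F=\{F(\tau)\}$.

Suppose that $\tau'$ is as in (2), and that $F(\tau')$ is to be bisected at $(j,k)$. The corresponding coordinates $x_j$, $x_k$ of $\tau'$ are not top, and their weights do not have opposite signs. Hence $|w(x_j-x_k)|<\beta(\tau)$. So both halves of $\tau'$ at $(j,k)$ are level with $\tau$, and their faces $F$ are the two halves of $F(\tau')$. Normalize both halves as in the first paragraph. The lemma follows by induction on the number of bisections in $\mathcal F$.
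\end{proof}

\begin{Lemma}\label{LemmaOne}
Let $\tau\subset\sigma$ be cones, and suppose that $e$ is a generator of $\sigma$. If $\beta(\tau)\ge2$ and $t(\tau)=1$, then $\tau$ has a dissection in which every member is lower than $\tau$ or is a descendant of $\sigma$.
\end{Lemma}

\begin{proof}
Let $x_1$ be the top coordinate of $\tau$, let $H$ be the hyperplane $x_1=0$, and put $\beta=\beta(\tau)$. The coordinates of $\sigma$ have weights $0$ and $1$, so we can apply Lemma \ref{LemmaCut} to $\sigma$ with $\ell=x_1$. The members of the resulting dissection on which $x_1\ge0$ cover $\tau$, and each of them meets $H$ in a face. Let $\sigma_1,\ldots,\sigma_r$ be those which meet $H$ in a face of dimension $n-1$. These faces cover $F(\tau)$, since they are closed and the smaller faces are nowhere dense in $H$.

The coordinate of $\sigma_k$ which vanishes on $H$ is $x_1$. By (2) of Lemma \ref{LemmaCut}, the weights of its other coordinates are less than $\beta$ in absolute value. Thus $\sigma_k$ is level with $\tau$, and $F(\sigma_k)=\sigma_k\cap H$.

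By Lemma \ref{LemmaCover}, $F(\tau)$ has a dissection $\mathcal F$ in which every member is a descendant of some $F(\sigma_k)$. Apply Lemma \ref{LemmaLift} to $\tau$ and $\mathcal F$, and let $\tau'$ be a member of the result which is not lower than $\tau$. Choose $k$ such that $F(\tau')$ is a descendant of $F(\sigma_k)$. Lemma \ref{LemmaLift}, applied this time to $\sigma_k$, gives a descendant $\sigma'$ of $\sigma_k$ which is level with $\tau$, is normalized with respect to $x_1$, and has $F(\sigma')=F(\tau')$.

We claim that $\sigma'=\tau'$. Both cones have the coordinate $x_1$. Since $F(\sigma')=F(\tau')$, their other coordinates can be paired so that the two members of a pair agree on $H$. They then differ by an integer multiple of $x_1$, and their weights are congruent modulo $\beta$. By normalization, both weights lie in $(-\beta,0]$ if $w(x_1)=\beta$, and both lie in $[0,\beta)$ if $w(x_1)=-\beta$. So the multiple is zero. Hence $\tau'=\sigma'$ is a descendant of $\sigma$.
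\end{proof}

With two top coordinates of opposite weights, there is no such unique normal form. However, subtraction can then be repeated indefinitely, and this lets us confine the level cone to a thin neighborhood of its face.

\begin{Lemma}\label{LemmaTwo}
Let $\tau\subset\sigma$ be cones. Suppose that $\beta(\tau)\ge2$, that $t(\tau)=2$, and that the two top coordinates have opposite weights. Then $\tau$ has a dissection in which every member is lower than $\tau$ or is a descendant of $\sigma$.
\end{Lemma}

\begin{proof}
Let $x_1$, $x_2$ be the top coordinates, and let $W$ be the subspace $x_1=x_2=0$. It has dimension $n-2\ge1$. Apply Lemma \ref{LemmaFan} to the fan of faces of $\sigma$, first with $\ell=x_1$ and then with $\ell=x_2$. We obtain a fan $\Sigma$ with support $\sigma$, whose $n$-dimensional cones are descendants of $\sigma$. Every cone of $\Sigma$ meets $W$ in a face, and those faces which have dimension $n-2$ cover $F(\tau)$.

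By Lemmas \ref{LemmaCover} and \ref{LemmaLift}, $\tau$ has a dissection such that each member $\tau'$ is either lower than $\tau$, or is level with $\tau$ and has $F(\tau')$ a descendant of one of these faces. We treat each level member separately, and rename it $\tau$. Perform on $\Sigma$, as star subdivisions, the bisections which lead to $F(\tau)$. We may then assume that
$$
F(\tau)\in\Sigma .
$$
The $n$-dimensional cones of $\Sigma$ are still descendants of $\sigma$.

Choose a coordinate $x_3$ of $\tau$ which is not top and has nonzero weight. Let $v$ be the corresponding generator, which is a generator of $F(\tau)$. By Remark \ref{RemarkSubtract}, we can subtract one of $x_1$, $x_2$ from $x_3$, and then subtract the other. This restores the original weight, so it can be repeated. Hence, for every $m$, $\tau$ has a dissection consisting of lower cones and of the one cone
$$
\tau_m=\tau\cap\{x_3\ge m(x_1+x_2)\}.
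$$
The vector $v$ is a generator of $\tau_m$.

Let $\rho\in\Sigma$ be an $n$-dimensional cone which does not have $v$ as a generator. As $\Sigma$ is a fan, $\rho\cap F(\tau)$ is a face of $F(\tau)$ not containing $v$. So $x_3$ vanishes on it. The polyhedral cone $\rho\cap\tau$ is spanned by finitely many vectors, and each of them either has $x_1+x_2>0$ or lies in $\rho\cap F(\tau)$. Consequently there is a constant $c_\rho$ such that
$$
x_3\le c_\rho(x_1+x_2)\quad\text{on }\rho\cap\tau .
$$
Take $m$ larger than all the $c_\rho$. Then $\rho\cap\tau_m\subset W$ for all these $\rho$. It follows that $\tau_m$ is covered by the $n$-dimensional cones $\rho_1,\ldots,\rho_r$ of $\Sigma$ which do have $v$ as a generator.

Let $E$ be the set of those coordinates of $\rho_1,\ldots,\rho_r$ which vanish on $v$. Cut the facet of $\tau_m$ opposite to $v$ along $E$, and perform the same bisections on $\tau_m$. Every member $\tau''$ of this dissection has $v$ as a generator, and no element of $E$ changes sign on $\tau''$.

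Choose $k$ such that $\tau''$ meets the interior of $\rho_k$. The $n-1$ coordinates of $\rho_k$ which lie in $E$ are nonnegative on $\tau''$, so $\tau''\subset\rho_k+{\bf R}v$. The sets $\rho_i+{\bf R}v$ have pairwise disjoint interiors. Indeed, a common interior point would, after the addition of a large multiple of $v$, be interior to two of the $\rho_i$. So $\rho_i\cap\tau''$ has empty interior for $i\ne k$, and therefore $\tau''\subset\rho_k$.

The cones $\tau''\subset\rho_k$ have the common generator $v$. By Lemma \ref{LemmaProject}, $\tau''$ has a dissection into descendants of $\rho_k$. These are descendants of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TheoremMain} and \ref{TheoremCones}]
By Remark \ref{RemarkMatrix} it is enough to prove Theorem \ref{TheoremCones}. We use induction on $n$. If $n=1$, then $\tau=\sigma$.

Let $n\ge2$. Fix $\sigma$, and define the weights by a generator $e$ of $\sigma$. We prove the theorem for all $\tau\subset\sigma$ by a second induction, on $(\beta(\tau),t(\tau))$. If $\beta(\tau)=1$, it follows from Lemma \ref{LemmaProject}.

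If $\beta(\tau)\ge2$, it suffices to find a dissection of $\tau$ in which every member is lower than $\tau$ or is a descendant of $\sigma$. If two top coordinates $x_i$, $x_j$ have the same weight, then both halves of the bisection at $(i,j)$ are lower than $\tau$. Otherwise either $t(\tau)=1$, or $t(\tau)=2$ and the top coordinates have opposite weights. These cases are Lemmas \ref{LemmaOne} and \ref{LemmaTwo}.
\end{proof}

We can now answer Karu's question.

\begin{Theorem}\label{TheoremGame}
For any two nonsingular $n$-dimensional cones $\sigma$ and $\tau$, the first player wins Karu's game, in a number of moves bounded in terms of $\sigma$ and $\tau$. The strategy uses only bisections, and all the moves on $\tau$ precede all the moves on $\sigma$.
\end{Theorem}

\begin{proof}
The first player begins by cutting $\tau$ along the coordinates of $\sigma$. The piece which is kept either lies in $\sigma$ or has no interior point in common with $\sigma$. In the second case the game is won. In the first case, Theorem \ref{TheoremCones} allows the first player to continue until the piece kept is a descendant $\tau'$ of $\sigma$.

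The first player then plays the bisections which lead from $\sigma$ to $\tau'$. If the opponent ever keeps the half not containing $\tau'$, the interiors become disjoint. Otherwise the two cones become equal. The tree of possible plays is finite, which gives the bound.
\end{proof}

The choice of column additions can also be made independent of the matrix.

\begin{Theorem}\label{TheoremUniversal}
For each $n\ge2$ there is an infinite tree of column additions for the $n\times n$ identity matrix, without leaves, having the following property. For every $n\times n$ matrix $A$ of nonnegative integers with determinant $\pm1$, there is an integer $d(A)$ such that $AC$ is reducible for every node $C$ of depth at least $d(A)$.
\end{Theorem}

\begin{proof}
List these matrices as $A_1,A_2,\ldots$, and start from the tree with one node. At stage $m$, apply Theorem \ref{TheoremMain} to $A_mC$ for each current leaf $C$, and attach the same column additions at $C$. Then give each leaf two children in any way. Column additions are right multiplications, so after stage $m$ the matrix $A_mC$ is reducible for every leaf $C$. Reducibility is preserved by column additions, since a half of a descendant is a descendant. We can take $d(A_m)$ to be the depth of the tree after stage $m$.
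\end{proof}

\begin{Remark}\label{RemarkOda}
Let $\Sigma_1$ and $\Sigma_2$ be nonsingular fans of pure dimension $n$ with the same support. By Lemma \ref{LemmaCover}, every maximal cone of $\Sigma_2$ has a dissection into descendants of maximal cones of $\Sigma_1$. This falls short of Oda's conjecture in two respects.

First, the members need not meet face to face. A bisection which is harmless for the weights of one cone can increase $\beta$ in another cone containing the same two-dimensional face. This is overcome in \cite{TZ} when $n=3$, and we do not know how to overcome it when $n\ge4$.

Second, the chains of halves which lead from $\Sigma_1$ to different members are chosen independently. We do not show that they fit together into one dissection of each cone of $\Sigma_1$.
\end{Remark}

\section{Uniform local factorization of monomial extensions}

In this section $R\subset S$ are regular local rings of dimension $n$ with the same quotient field $K$, and $S$ dominates $R$. We assume that there are regular parameters $x_1,\ldots,x_n$ of $R$ and $y_1,\ldots,y_n$ of $S$ satisfying (\ref{eq2}), where $A$ has nonnegative entries and $\det A=\pm1$. Allowing unit factors in (\ref{eq2}) would give nothing more general, as they can be absorbed into the $y_j$. The rings need not be excellent or contain a field.

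If $V$ is a valuation ring of $K$ and $B\subset V$ is a subring, we write $B_V$ for the localization of $B$ at the center of $V$.

\begin{Lemma}\label{LemmaLocal}
$S$ is a localization of $R[y_1,\ldots,y_n]$.
\end{Lemma}

\begin{proof}
The ideal of $R[y_1,\ldots,y_n]$ generated by the $y_j$ contains $m_R$ and is contained in $m_S$. It is therefore maximal, with residue field $R/m_R$. Let $R'$ be the localization at this ideal. The surjection from $(R/m_R)[Y_1,\ldots,Y_n]$ onto the associated graded ring of $R'$ is injective, because its composition with the map to the associated graded ring $(S/m_S)[Y_1,\ldots,Y_n]$ of $S$ is injective. Thus $R'$ is regular of dimension $n$.

Since $m_{R'}S=m_S$ and $S$ is regular of dimension $n$, $S$ is faithfully flat over $R'$ (Theorem 23.1 of \cite{M}). If $a,b\in R'$, $b\ne0$ and $\frac ab\in S$, then $a\in bS\cap R'=bR'$. Hence $S=R'$.
\end{proof}

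We call a list $z_1,\ldots,z_n$ of elements of a regular local ring {\bf admissible} if its nonunit terms form part of a regular system of parameters.

\begin{Lemma}\label{LemmaStep}
Let $T$ be a regular local ring with quotient field $K$, dominated by $V$, and let $z_1,\ldots,z_n$ be an admissible list in $T$. Suppose that $i\ne j$ and $\frac{z_i}{z_j}\in V$, and put $T'=T[\frac{z_i}{z_j}]_V$. Then either $T'=T$, or $T'$ is the monoidal transform of $T$ along $V$ with center $(z_i,z_j)$. The list obtained by replacing $z_i$ by $\frac{z_i}{z_j}$ is admissible in $T'$.
\end{Lemma}

\begin{proof}
If $z_j$ is a unit, then $T'=T$ and the statement is clear. Otherwise $z_i$ is not a unit either. Then $P=(z_i,z_j)$ is a regular prime, and $T'$ is the monoidal transform with center $P$.

The quotient $T[\frac{z_i}{z_j}]/(z_j)$ is the polynomial ring $(T/P)[Z]$, where $Z$ is the class of $\frac{z_i}{z_j}$. In this ring, the nonunits $z_k$ with $k\ne i,j$ form a regular sequence, whose quotient is a polynomial ring in $Z$ over a regular local ring. So the nonunit terms of the new list form a regular sequence in $T'$ with regular quotient, whether or not $\frac{z_i}{z_j}$ is among them. They are therefore part of a regular system of parameters.
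\end{proof}

\begin{Theorem}\label{TheoremRings}
Let $R\subset S$ be as above. There are an integer $d$ and a rule for choosing centers, both depending only on $A$, with the following properties. For every valuation ring $V$ of $K$ which dominates $S$, the rule produces a sequence
$$
S=S_0\rightarrow S_1\rightarrow\cdots\rightarrow S_s=T,\qquad s\le d,
$$
such that:
\begin{enumerate}
\item each arrow is the identity or a monoidal transform along $V$ with center of height two;
\item the center in $S_k$ is determined by $y_1,\ldots,y_n$ and the rings $S_0,\ldots,S_k$, without further reference to $V$;
\item $T$ is obtained from $R$ by at most $d$ monoidal transforms along $V$ with centers of height two.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $M$ be the group of Laurent monomials in $y_1,\ldots,y_n$. It is free of rank $n$, and $x_1,\ldots,x_n$ is a second basis. Let $\tau$ and $\sigma$ be the cones in the dual lattice whose coordinates are the $y_j$ and the $x_i$ respectively. Then $\tau\subset\sigma$, and the matrix of Remark \ref{RemarkMatrix} is $A$.

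Fix a dissection of $\tau$ as in Theorem \ref{TheoremCones}, together with the tree of bisections which produces it. For each member, fix a chain of halves leading to it from $\sigma$. Let $d$ bound the depth of the tree and the lengths of these finitely many chains.

Given $V$, we descend the tree from $\tau$. Suppose that after $k$ steps we are at a cone whose coordinates $z_1,\ldots,z_n$ form an admissible list in $S_k=S[z_1,\ldots,z_n]_V$. Suppose that the tree prescribes the bisection at $(i,j)$, with $i<j$. If $\frac{z_i}{z_j}\in V$, we pass to the half in which $\frac{z_i}{z_j}$ replaces $z_i$. Otherwise we pass to the half in which $\frac{z_j}{z_i}$ replaces $z_j$. Lemma \ref{LemmaStep} gives the ring $S_{k+1}$ and proves (1). We have $\frac{z_i}{z_j}\in V$ if and only if $\frac{z_i}{z_j}\in S_{k+1}$. So the branch followed is determined by the rings, which proves (2).

After $s\le d$ steps we reach a member $\tau'$ of the dissection, with coordinates $z_1,\ldots,z_n\in V$, and $T=S[z_1,\ldots,z_n]_V$. Every cone in the chain from $\sigma$ to $\tau'$ contains $\tau'$. Its coordinates are thus monomials in the $z_i$ with nonnegative exponents, and they belong to $V$. Applying Lemma \ref{LemmaStep} along the chain, we find that $R[z_1,\ldots,z_n]_V$ is obtained from $R$ by at most $d$ monoidal transforms along $V$ with centers of height two.

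Finally, the $y_j$ belong to $R[z_1,\ldots,z_n]$, because $\tau'\subset\tau$. By Lemma \ref{LemmaLocal}, $S=R[y_1,\ldots,y_n]_V$. Hence $R[z_1,\ldots,z_n]_V=T$, and (3) follows.
\end{proof}

\begin{Remark}
If we use the tree of Theorem \ref{TheoremUniversal}, then the centers over $S$ do not depend on $R$ either. Only the number of steps does.
\end{Remark}

\begin{Remark}
Theorem \ref{TheoremRings} gives the diagram (\ref{eq1}), in any characteristic, for every extension which can be brought into the form (\ref{eq2}) by monoidal transforms along $V$. With the local monomialization theorem of \cite{C2}, this recovers the local factorization theorem of \cite{K} and \cite{CS} in characteristic zero, without splitting $A$ into blocks according to the rank of $V$. The monomialization itself depends on $V$, and we make no claim of uniformity for extensions which are not monomial.
\end{Remark}

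\end{document}
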